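\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theor}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\FN}{F_N}
\newcommand{\ct}{\widehat\iota}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\ind}{\mathrm{ind}}
\renewcommand{\phi}{\varphi}

\title{Cannon-Thurston fibers for hyperbolic extensions of $F_N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kapovich and Lustig proved that the Cannon-Thurston map $\partial\FN\to\partial G_\phi$ for the mapping torus of an atoroidal iwip $\phi\in\Out(\FN)$ is at most $2N$-to-one. We give a short proof which uses only the existence of the map, basic hyperbolic geometry, and a count of vertices and edges in a finite forest. The proof applies to every hyperbolic group containing $\FN$ as a normal subgroup.

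For any hyperbolic mapping torus, the same count shows that the points with at least three preimages are rational and form finitely many $\FN$-orbits.
\end{abstract}

\maketitle

\section{Introduction}

For a closed hyperbolic $3$-manifold fibering over the circle, Cannon and Thurston \cite{CT} constructed an equivariant continuous surjection from the circle at infinity of the fiber onto the sphere at infinity of the manifold. Mitra \cite{M98} showed that such a \emph{Cannon-Thurston map} $\ct:\partial H\to\partial G$ exists whenever $H$ is an infinite hyperbolic normal subgroup of a hyperbolic group $G$. The \emph{degree} of a point $S\in\partial G$ is $\deg(S)=\#\,\ct^{-1}(S)$, and $S$ is \emph{singular} if $\deg(S)\ge3$.

We consider the case where $H=\FN$ is free of rank $N\ge2$. The basic examples are the mapping torus groups $G_\phi=\FN\rtimes_\phi\langle t\rangle$, which are hyperbolic exactly when $\phi\in\Out(\FN)$ is atoroidal \cite{BF,Br}. The main theorem of Kapovich and Lustig \cite[Theorem 1]{KL} bounds all degrees by $2N$ when $\phi$ is atoroidal and fully irreducible (iwip). We prove it in the following form.

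\begin{theor}\label{thm:A}
Let $G$ be a hyperbolic group which contains $\FN$, $N\ge2$, as a normal subgroup. Then every $S\in\partial G$ satisfies
\[
\deg(S)\le 2N.
\]
\end{theor}

As observed in \cite{KL}, the automorphisms of J\"ager and Lustig \cite{JL} attain this bound for each $N\ge3$.

The proof in \cite{KL} starts from Mitra's description of the fibers by ending laminations \cite{M97}. It identifies these, using train tracks, with the dual laminations of two $\mathbb R$-trees, and then applies the $\mathcal Q$-index theorem of Coulbois and Hilion \cite{CH14}, which rests on the Rips machine. Dowdall, Kapovich and Taylor \cite{DKT} extended this approach, and the bound $2N$, to extensions by convex cocompact purely atoroidal subgroups of $\Out(\FN)$. Ghosh \cite{Gh} used relative train tracks to obtain, for all atoroidal $\phi$, a bound depending only on $N$. Recently Bhattacharyya, Halder, Lazarovich and Mj \cite{BHLM} proved uniform finiteness of fibers without index theory, for all hyperbolic normal subgroups and in other settings. Their bound is the size of a sphere whose radius depends on hyperbolicity constants, and so does not give $2N$. We have not found the sharp bound in the literature in the generality of Theorem~\ref{thm:A}.

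Our proof needs no laminations, train tracks, $\mathbb R$-trees or index theorems, and no prior description of the fibers. View the points of $\partial\FN$ as infinite reduced words, and measure the branching of a set of words by the number of first letters that occur in it. Let $B$ be a large finite piece of the orbit of the word $aaa\cdots$, where $a$ is a basis element. There are two steps.
\begin{enumerate}
\item The sets $gB$, for widely separated elements $g$ of one coset of $\FN$, have total branching at most $2N-2$ (Proposition~\ref{prop:count}).
\item If $g_n$ tends to $S$ along a geodesic ray, then along a subsequence $g_nB$ branches at least as much as the fiber over $S$ (Proposition~\ref{prop:approx}).
\end{enumerate}

Step (1) is a finite version of the Euler characteristic count by which Gaboriau and Levitt \cite{GL} bound the number of orbits of branch points in an $\mathbb R$-tree; see also Jiang \cite{Ji}. Step (2) uses the quasi-isometric sections that Mosher \cite{Mo} built from triples of boundary points. Such sections are also central to \cite{M98} and \cite{BHLM}. Step (2) is related to the fact that conical limit points of the subgroup have a single preimage (see \cite{JKLO}), but it uses instead that every point of $\partial G$ is conical for $G$.

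The argument handles many fibers at once. In this way it also gives the results of \cite[Theorems 5.4 and 5.5]{KL} on singular points, without assuming irreducibility.

\begin{theor}\label{thm:B}
Let $\phi\in\Out(\FN)$ be atoroidal. Then:
\begin{enumerate}
\item Each singular point of $\partial G_\phi$ equals $(wt^k)^\infty$ for some $w\in\FN$ and $k\ne0$. The sign of $k$ depends only on the $\FN$-orbit of the point.
\item Summing over the $\FN$-orbits of singular points of either one sign, we have
\[
\sum_{[S]}(\deg(S)-2)\le 2N-2.
\]
\end{enumerate}
\end{theor}

For iwips, \cite[Theorem 2]{KL} improves the resulting total $4N-4$ to $4N-5$ by means of a theorem of Guirardel and of Handel and Mosher. Appendix~\ref{app} recovers that statement from the same theorem, and we claim no simplification of this last step. The proofs of Theorems~\ref{thm:A} and~\ref{thm:B} do not use the appendix.

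\section{Preliminaries}

\subsection{Hyperbolic groups}

Throughout, $G$ is as in Theorem~\ref{thm:A}. Fix a basis $\mathcal A=\{a_1,\dots,a_N\}$ of $\FN$ and a finite symmetric generating set of $G$ containing $\mathcal A$. Let $d$ be the left-invariant word metric on $G$, and put $|g|=d(1,g)$. The quotient $Q=G/\FN$ carries the word metric $d_Q$ given by the images of the generators, so that $G\to Q$ is $1$-Lipschitz. We regard elements of $Q$ as cosets.

We use the following standard facts about the compact metrizable space $G\cup\partial G$; see \cite[Chapters III.H and III.$\Gamma$]{BH} and \cite{Tu}.
\begin{enumerate}
\item[(H1)] A quasigeodesic segment or ray is at bounded Hausdorff distance from any geodesic with the same endpoints. The bound depends only on $(G,d)$ and the quasigeodesic constants.
\item[(H2)] Let $x_n\in G$ converge to $S\in\partial G$, and let $\gamma_n$ be a geodesic from $x_n$ to $y_n\in G\cup\partial G$. Then $y_n\to S$ if and only if $d(1,\gamma_n)\to\infty$. In particular, $y_n\to S$ if $d(x_n,y_n)$ is bounded.
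\item[(H3)] If $g$ has infinite order, then $n\mapsto g^n$ is a quasigeodesic. Its two endpoints $g^{\pm\infty}$ are the only fixed points of $g$ in $\partial G$, and $g^nx\to g^\infty$ locally uniformly for $x\in(G\cup\partial G)\smallsetminus\{g^{-\infty}\}$.
\end{enumerate}

A sequence $g_n\in G$ converges \emph{radially} to $S\in\partial G$ if $g_n\to S$ and all $g_n$ lie on one geodesic ray, whose origin is arbitrary.

\subsection{The Cannon-Thurston map}

By \cite{M98}, the inclusion of $\FN$ in $G$ extends to a continuous map $\FN\cup\partial\FN\to G\cup\partial G$. The map $\ct$ is its restriction to $\partial\FN$.

Conjugation induces an action of $G$ on $\partial\FN$ by homeomorphisms, which extends the action of $\FN$ by left multiplication. The map $\ct$ is $G$-equivariant. Indeed, if $w_n\in\FN$ tends to $X\in\partial\FN$, then $gw_ng^{-1}$ tends to $gX$, and in $G$ it stays at bounded distance from $gw_n$, which tends to $g\ct(X)$.

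The next lemma is known \cite{KL,DKT}; here is a direct proof.

\begin{lem}\label{lem:free}
A point $S\in\partial G$ fixed by some $w\in\FN\smallsetminus\{1\}$ has degree $1$.
\end{lem}

\begin{proof}
Inverting $w$ if necessary, we have $S=w^{-\infty}$ by (H3). Let $w^\pm\in\partial\FN$ be the limits of $w^{\pm n}$, so that $\ct(w^\pm)=w^{\pm\infty}$. The fiber over $S$ is closed and $w$-invariant. If it contained a point $X\ne w^-$, it would contain $\lim w^nX=w^+$. This is impossible because $w^\infty\ne w^{-\infty}$.
\end{proof}

\section{Branching in the Cayley tree}

We identify $\partial\FN$ with the set of infinite reduced words in $\mathcal A^{\pm1}$, that is, with the ends of the Cayley tree of $\FN$.

\begin{defn}
If the words of a set $B\subseteq\partial\FN$ have exactly $k$ different first letters, the \emph{branching} of $B$ is $m(B)=\max\{0,k-2\}$.
\end{defn}

Clearly $B\subseteq B'$ implies $m(B)\le m(B')$.

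\begin{lem}\label{lem:total}
For every $B\subseteq\partial\FN$, finite or infinite, and every coset $q\in Q$,
\[
\sum_{g\in q}m(gB)=\max\{0,\#B-2\}.
\]
\end{lem}

\begin{proof}
Write $q=\FN g_0$. Replacing $B$ by $g_0B$, we may assume $q=\FN$. Both sides vanish if $\#B\le2$. Let $B$ be finite with $\#B\ge2$, and consider its convex hull in the Cayley tree. If $w\in\FN$ lies in the hull, then $m(w^{-1}B)$ is its valence in the hull minus $2$. Otherwise $m(w^{-1}B)=0$. Adding a point to $B$ attaches one ray to the hull, and so increases the sum by $1$. This proves the finite case, and the infinite case follows by monotonicity.
\end{proof}

Let $P=a_1a_1a_1\cdots\in\partial\FN$. For $r\ge1$ put
\[
B_r=\{wP\mid w\in\FN\text{ has length at most $r$ in the basis }\mathcal A\}.
\]
These finite sets have at least three points and increase with $r$. Their union $\FN P$ is dense in $\partial\FN$.

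\begin{prop}\label{prop:count}
Let $B=B_r$ and $b=\#B$. Let $V$ be a subset of a coset $q\in Q$ such that distinct elements of $V$ are at distance at least $b$. Then
\[
\sum_{g\in V}m(gB)\le 2N-2.
\]
\end{prop}

\begin{proof}
Form a graph with vertex set $B$ and with one edge from $a^{-1}Y$ to $Y$ for each $a\in\mathcal A$ and $Y\in B\cap aB$. Deleting the letters of $w$ one at a time from the left gives a path from $wP$ to $P$, so the graph is connected. It also has a loop at $P=a_1P$. Hence it has at least as many edges as vertices:
\begin{equation}\label{eq:edges}
\sum_{a\in\mathcal A}\#(B\cap aB)\ge b.
\end{equation}

Now make $q$ into a copy of the Cayley tree by joining $g$ to $ga$ for all $g\in q$ and $a\in\mathcal A$. Give the vertex $g$ the weight $m(gB)$. Give the edge from $g$ to $ga$ the weight
\[
m(gB\cap gaB)=m\big(g(B\cap aB)\big),
\]
which is at most the weight of either endpoint. By Lemma~\ref{lem:total} the total weight of the vertices is $b-2$. By the same lemma and \eqref{eq:edges}, the total weight of the edges is at least
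\[
\sum_{a\in\mathcal A}\big(\#(B\cap aB)-2\big)\ge b-2N.
\]

The vertices of positive weight span a forest, which contains every edge of positive weight. The forest has fewer than $b$ vertices, so each component contains at most one element of $V$. Choose a root in each component, taking the element of $V$ if there is one. Send each edge of the forest to its endpoint farther from the root. This map is injective, does not decrease weight, and misses $V$. Therefore
\[
b-2N\le (b-2)-\sum_{g\in V}m(gB).\qedhere
\]
\end{proof}

\section{Approximation of fibers}

\subsection{Mosher's sections}\label{sec:sections}

We recall the construction of \cite{Mo}, which is especially simple for a free group. A triple $\tau$ of distinct points of $\partial\FN$ spans a tripod in the Cayley tree; let $c(\tau)\in\FN$ be its center. The map $c$ is locally constant and $\FN$-equivariant. The set $K=c^{-1}(1)$ consists of the triples with three different first letters, and is compact.

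Given $\tau$, each coset $q=g\FN$ contains exactly one element $s_\tau(q)$ such that $s_\tau(q)^{-1}\tau\in K$, namely
\[
s_\tau(q)=g\,c(g^{-1}\tau).
\]

\begin{lem}\label{lem:section}
There is $C\ge1$ such that for all $\tau$ and all $q,q'\in Q$,
\[
d_Q(q,q')\le d\big(s_\tau(q),s_\tau(q')\big)\le C\,d_Q(q,q').
\]
\end{lem}

\begin{proof}
The first inequality holds because $G\to Q$ is $1$-Lipschitz. For the second, let $g=s_\tau(q)$ and let $x$ be a generator of $G$. Then
\[
g^{-1}s_\tau(qx)=x\,c(x^{-1}g^{-1}\tau)\in x\,c(x^{-1}K).
\]
Each of the finitely many sets $x\,c(x^{-1}K)$ is finite, by compactness of $K$. Take for $C$ a bound on the lengths of their elements.
\end{proof}

\subsection{First letters along a geodesic ray}

\begin{lem}\label{lem:split}
Let $Z_n\to Z$ in $\partial\FN$, and let $g_n\in G$ be such that $g_nZ$ and $g_nZ_n$ have different first letters for every $n$. Then $g_n^{-1}\to\ct(Z)$.
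\end{lem}

\begin{proof}
Complete $Z,Z_n$ to a triple $\tau_n$ with $g_n\tau_n\in K$, and write $s_n=s_{\tau_n}$. The image of $s_n$ contains both $g_n^{-1}$ and $c_n:=c(\tau_n)=s_n(1)$. As $c_n$ lies on the line from $Z$ to $Z_n$, it tends to $Z$ in $\FN\cup\partial\FN$. Hence $c_n\to\ct(Z)$ in $G\cup\partial G$, and in particular $|c_n|\to\infty$.

By Lemma~\ref{lem:section}, $s_n$ maps a geodesic of $Q$ from $1$ to $g_n^{-1}\FN$ to a quasigeodesic from $c_n$ to $g_n^{-1}$, with constants independent of $n$. For every $q\in Q$,
\[
|c_n|\le|s_n(q)|+C\,d_Q(1,q)\le(1+C)\,|s_n(q)|,
\]
so the distance from $1$ to these quasigeodesics tends to infinity. By (H1) and (H2), the sequence $g_n^{-1}$ has the same limit as $c_n$.
\end{proof}

\begin{prop}\label{prop:approx}
Let $g_n$ converge radially to $S\in\partial G$. Then there are $r\ge1$ and a subsequence along which
\[
m(g_nB_r)\ge m\big(\ct^{-1}(S)\big).
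\]
\end{prop}

\begin{proof}
Let $X\in\ct^{-1}(S)$. We will find $Y\in\FN P$ and a subsequence along which $g_nY$ has the same first letter as $X$. This suffices: do it in turn for one $X$ with each of the finitely many first letters occurring in the fiber, and take $r$ so large that $B_r$ contains the resulting points $Y$.

Pass to a subsequence with $g_n^{-1}\to R\in\partial G$ and $g_n^{-1}X\to Z\in\partial\FN$. Let $p$ be the origin of the ray containing the $g_n$. Its translate by $g_n^{-1}$ passes through $1$. The endpoints $g_n^{-1}p$ and $g_n^{-1}S=\ct(g_n^{-1}X)$ of this translate converge to $R$ and $\ct(Z)$ respectively. So $R\ne\ct(Z)$ by (H2), and $\ct(Z)$ is not in the closure of the set of all $g_n^{-1}$.

It follows that $Z$ has a neighborhood $U$ such that, for each $n$, all words in $g_nU$ have the same first letter. Otherwise there would be points $Z_k\to Z$ and indices $n_k$ such that $g_{n_k}Z_k$ and $g_{n_k}Z$ have different first letters, and Lemma~\ref{lem:split} would give $g_{n_k}^{-1}\to\ct(Z)$.

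Choose $Y\in U\cap\FN P$. For large $n$ we have $g_n^{-1}X\in U$, so $X$ and $g_nY$ both lie in $g_nU$ and have the same first letter.
\end{proof}

\section{Fibers and singular points}

Both theorems of the introduction come from one inequality.

\begin{thm}\label{thm:index}
Let $\mathcal S\subseteq\partial G$ be an $\FN$-invariant set of singular points. Suppose there are cosets $q_n\in Q$ such that every $S\in\mathcal S$ is the radial limit of a sequence $g_n(S)\in q_n$. Then
\[
\sum_{[S]\in\mathcal S/\FN}(\deg(S)-2)\le 2N-2.
\]
\end{thm}

\begin{proof}
Let $S_1,\dots,S_k\in\mathcal S$ be distinct. Applying Proposition~\ref{prop:approx} to each in turn and taking the largest $r$, we get a subsequence along which $m(g_n(S_j)B_r)\ge m(\ct^{-1}(S_j))$ for all $j$. The elements $g_n(S_1),\dots,g_n(S_k)$ lie in the coset $q_n$. They have different limits, so their mutual distances tend to infinity by (H2). For large $n$ in the subsequence, Proposition~\ref{prop:count} therefore gives
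\[
\sum_{j=1}^k m\big(\ct^{-1}(S_j)\big)\le\sum_{j=1}^k m\big(g_n(S_j)B_r\big)\le 2N-2.
\]
Hence $\sum_{S\in\mathcal S}m(\ct^{-1}(S))\le2N-2$. By Lemma~\ref{lem:free}, $\FN$ acts freely on $\mathcal S$. By equivariance and Lemma~\ref{lem:total}, the orbit of $S$ thus contributes
\[
\sum_{w\in\FN}m\big(w\,\ct^{-1}(S)\big)=\deg(S)-2
\]
to this sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We may assume that $S$ is singular. Let $g_n$ be the vertices of a geodesic ray to $S$. For each $w\in\FN$, the sequence $wg_n\in\FN g_n$ converges radially to $wS$. Theorem~\ref{thm:index}, with $\mathcal S=\FN S$ and $q_n=\FN g_n$, gives $\deg(S)-2\le2N-2$.
\end{proof}

From now on let $G=G_\phi$ with $\phi$ atoroidal, generated by $\mathcal A^{\pm1}$ and $t^{\pm1}$. The \emph{height} of $wt^k$, for $w\in\FN$, is $k$.

\begin{defn}
A point $S\in\partial G_\phi$ is \emph{positive} if the height is unbounded above on a quasigeodesic ray to $S$, and \emph{negative} if it is unbounded below.
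\end{defn}

By (H1) the choice of ray does not matter, so both properties are $\FN$-invariant. By (H3), the point $(wt^k)^\infty$ is positive exactly when $k>0$, and negative exactly when $k<0$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The height changes by at most $1$ along an edge. So a geodesic ray from $1$ to a positive point meets every coset $q_n=\FN t^n$ with $n\ge0$, and Theorem~\ref{thm:index} applies to the set of positive singular points. With $q_n=\FN t^{-n}$ it applies to the negative ones. This gives both inequalities of (2), and it remains to show that singular points have the form stated in (1).

Suppose a singular point $S$ is neither positive nor negative. By Lemma~\ref{lem:total} we may translate $S$ by an element of $\FN$ so that $m(\ct^{-1}(S))>0$. A geodesic ray to $S$ has infinitely many vertices in a single coset $q$. By Proposition~\ref{prop:approx}, there is $r$ with $m(gB_r)>0$ for infinitely many $g\in q$. This contradicts Lemma~\ref{lem:total}, since $B_r$ is finite.

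So there are at most $4N-4$ orbits of singular points under $\FN$, and $t$ permutes them. Each singular point is therefore fixed by an element $g$ of nonzero height. By (H3) it equals $g^\infty$ or $(g^{-1})^\infty$.
\end{proof}

\appendix
\section{The number of orbits of singular points}\label{app}

Let $I_+$ and $I_-$ be the sums in Theorem~\ref{thm:B}\,(2) for positive and for negative points. For an atoroidal iwip, the two propositions below show that the number $\sigma$ of $\FN$-orbits of singular points satisfies $2\le\sigma\le I_++I_-\le4N-5$. Together with Theorem~\ref{thm:B}\,(1), this is \cite[Theorem 2]{KL}.

\begin{prop}
For every atoroidal $\phi$ there are singular points of both signs.
\end{prop}

\begin{proof}
Take a triple $\tau\in K$ of points of $\FN P$, and put $g_n=s_\tau(\FN t^{-n})^{-1}$ for $n\ge0$, as in Section~\ref{sec:sections}. Then $(g_n^{-1})$ is a quasigeodesic ray from $1$ to a negative point $R$. The points $\ct(wP)=\lim wa_1^n$ are not negative, so they differ from $R$.

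Along a subsequence, $g_n\to S\in\partial G_\phi$ and $g_n\tau\to\tau'\in K$. By the convergence property \cite{Tu}, $g_n\to S$ and $g_n^{-1}\to R$ imply $g_nx\to S$ for all $x\in\partial G_\phi\smallsetminus\{R\}$. So $\ct$ sends the three points of $\tau'$ to $S$, and $S$ is singular.

The paths $j\mapsto g_ng_{n-j}^{-1}$, $0\le j\le n$, are uniform quasigeodesics from $1$ to $g_n$ whose $j$-th point has height $j$. They subconverge to a quasigeodesic ray to $S$, so $S$ is positive. The negative case is symmetric.
\end{proof}

For the upper bound, let $\psi$ be an atoroidal iwip. A fixed point $X\in\partial\FN$ of a representative $\Psi$ of $\psi$ is \emph{attracting} if $\Psi^n(u)\to X$ for some $u\in\FN$. Let $a(\Psi)$ be the number of these. The index of \cite{GJLL} is given by $2\,\ind(\psi)=\sum\max\{0,a(\Psi)-2\}$, summed over the representatives $\Psi$ up to conjugation by inner automorphisms. We quote three results, all recalled in \cite[Sections 3--5]{CH12}.
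\begin{enumerate}
\item[(a)] Every fixed point of $\Psi$ in $\partial\FN$ is attracting for $\Psi$ or for $\Psi^{-1}$ \cite[Proposition 1.1]{GJLL}.
\item[(b)] For some $j\ge1$, the number $2\,\ind(\psi^j)$ equals the geometric index of the attracting tree of $\psi$ \cite[Proposition 4.2]{CH12}. The latter is at most $2N-2$, with equality only if the tree is geometric \cite{GL}.
\item[(c)] The attracting trees of $\psi$ and $\psi^{-1}$ are not both geometric \cite{Gui,HM}.
\end{enumerate}

\begin{prop}\label{prop:strict}
If $\phi$ is an atoroidal iwip, then $I_++I_-\le4N-5$.
\end{prop}

\begin{proof}
By Theorems~\ref{thm:A} and~\ref{thm:B} there is $k\ge1$ such that each singular fiber is fixed pointwise by some element of height $k$. Put $\psi=\phi^k$, and take $j$ as in (b).

For a positive singular point $S$, let $g$ be an element of height $jk$ fixing its fiber pointwise. Then $S=g^\infty$, and conjugation by $g$ is a representative $\Psi$ of $\psi^j$. For $u\in\FN\smallsetminus\{1\}$ we have $ug^n\to uS\ne S$ by Lemma~\ref{lem:free}. Hence $\Psi^{-n}(u)=g^{-n}ug^n\to g^{-\infty}\ne S$ by (H3). So no point of $\ct^{-1}(S)$ is attracting for $\Psi^{-1}$, and by (a) all of them are attracting for $\Psi$.

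Since $\FN$ has trivial center, $\Psi$ determines $g$ among the elements of height $jk$, and so determines $S$. Conjugating $\Psi$ by an inner automorphism replaces $S$ by an $\FN$-translate. Thus different orbits contribute to different terms of the index, and $I_+\le2\,\ind(\psi^j)$. By (b), $I_+=2N-2$ forces the attracting tree of $\psi$ to be geometric. The same holds for $I_-$ and $\psi^{-1}$, and (c) finishes the proof.
\end{proof}

\begin{rem}
In \cite{KL} a singular point has \emph{$\phi$-type} if the pairs of points in its fiber are leaves of the lamination dual to the repelling tree of $\phi$. Pairs of attracting fixed points of $\Psi$ are such leaves, by the first half of the proof of \cite[Lemma 4.3]{CH12}. So the proof of Proposition~\ref{prop:strict} shows that positive singular points have $\phi$-type, and likewise that negative ones have $\phi^{-1}$-type. The two dual laminations are disjoint (see \cite[Section 3.4]{KL}), so for iwips the division by sign agrees with the division by type.
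\end{rem}

\end{document}
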